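# A short proof of Xu's formula for the Berezin star product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao Xu expressed the Berezin star product of a Kähler manifold as a sum over strongly connected digraphs with coefficients $\det(A-1)/|\mathrm{Aut}|$. We give a short proof that never computes the Bergman kernel. Wick's formula gives a sum over all digraphs. We cut each digraph twice, and the reproducing property shows that the pieces cut off contribute nothing. The only external theorem used is Hörmander's $L^2$ estimate, and it is needed only for the existence of the asymptotic expansion.

## 1. The theorem

**The product.** Let $M$ be a Kähler manifold of dimension $n$, and let $x\in M$. Take a chart around $x$ with a smooth potential $\Phi$, so that $g_{i\bar j}=\Phi_{i\bar j}$ and $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\Phi$. Let $\Omega\ni x$ be a pseudoconvex domain, relatively compact in the chart. For $h>0$, let $K_h$ be the Bergman kernel of $\Omega$ for the measure $d\mu_h=e^{-\Phi/h}\omega^n/n!$. The *Berezin transform* of a bounded smooth function $f$ is

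$$I_hf(x)=\int_\Omega f(y)\,\frac{|K_h(y,x)|^2}{K_h(x,x)}\,d\mu_h(y).$$

As in [X1], the *Berezin star product* is read off from its asymptotic expansion as $h\to0$:

$$I_hf\sim\sum h^jc_{j\alpha\beta}\,\partial^\alpha\bar\partial^\beta f,\qquad f_1\star f_2:=\sum h^jc_{j\alpha\beta}\,(\bar\partial^\beta f_1)(\partial^\alpha f_2).\tag{1}$$

The existence of the expansion, and its independence of $\Omega$ and $\Phi$, will come out of the proof.

**Graphs.** A *graph* $\Gamma$ is a finite digraph, with loops and multiple edges allowed, that has one distinguished vertex, the *root*. Write $E$ for its edges, $V$ for its other (*ordinary*) vertices, and $A(\Gamma_-)$ for the adjacency matrix of the subgraph on $V$. The empty determinant is $1$. Automorphisms fix the root and may permute parallel edges.

A graph is *semistable* if each ordinary vertex has indegree and outdegree at least $1$, with sum at least $3$. It is *stable* if both degrees are at least $2$ at each ordinary vertex. A semistable graph has $2|E|\ge3|V|$, so only finitely many have a given value of $|E|-|V|$.

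Place $f$ at the root and $\Phi$ at each ordinary vertex. Let each edge apply $\partial/\partial z^p$ at its tail and $\partial/\partial\bar z^p$ at its head, summed over $p$. The resulting product, evaluated at $x$, is $D_\Gamma(f)$. Replacing $\partial^\alpha\bar\partial^\beta f$ by $(\bar\partial^\beta f_1)(\partial^\alpha f_2)$ gives $D_\Gamma(f_1,f_2)$.

**Theorem** (Xu [X1, Theorem 1.1 and Corollary 3.5]). *Let $z$ be holomorphic coordinates centred at $x$ with $g_{i\bar j}(x)=\delta_{ij}$. Then*

$$I_hf(x)\sim\sum_\Gamma\frac{\det(A(\Gamma_-)-1)}{|\mathrm{Aut}\,\Gamma|}\,h^{|E|-|V|}D_\Gamma(f),\tag{2}$$

$$f_1\star f_2(x)=\sum_\Gamma\frac{\det(A(\Gamma_-)-1)}{|\mathrm{Aut}\,\Gamma|}\,h^{|E|-|V|}D_\Gamma(f_1,f_2),\tag{3}$$

*where $\Gamma$ runs over isomorphism classes of strongly connected semistable graphs.*

*In normal coordinates only stable graphs contribute, and each $D_\Gamma(f_1,f_2)$ is a universal linear combination of contractions of covariant derivatives of the curvature, $f_1$ and $f_2$.*

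Here *normal* means that the purely holomorphic and purely antiholomorphic derivatives of $g_{i\bar j}$ of positive order vanish at $x$. As in [X1], this is required up to a finite order, taken large enough for the power of $h$ under consideration.

## 2. Earlier proofs and what is new

Xu's proof is the simplest one I know in the literature. It takes the existence of the expansions of $K_h$ and $I_h$ as known, and then has three stages.

1. It converts Engliš's explicit expansion of a Laplace integral [E] into graphs. This uses a formula for the derivatives of $\det g$ and the coefficient theorem of spectral graph theory.
2. It uses the closed formula for all Bergman kernel coefficients [X2]. This rests on Loi's recursion [L] and an inductive cancellation argument that tracks automorphism groups under substitution of graphs.
3. It inserts both results into a recursion for the coefficients of $I_h$, and runs a second induction with three cases.

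A longer route can be assembled from other work. Gammelgaard's formula [G], reproved by Karabegov [K], and the Karabegov–Schlichenmaier identification theorem [KS] give a graph formula for the inverse Berezin transform. One can then invert it by the graph identity in [X3].

**What is new here is the proof.** We absorb the unknown Bergman kernel into the vertex weight. Lemma 3 then derives strong connectivity directly from the reproducing property, and the kernel drops out of every strongly connected graph. This replaces stages 2 and 3, with no induction on graphs and no information about the Bergman coefficients. Stage 1 becomes Lemma 2, where the coefficient $\det(1-A)$ comes from the identity $Xe^X=\sum aX^a/a!$. Automorphisms appear only in one final orbit count.

Several ingredients are borrowed. Reshetikhin and Takhtajan [RT] expanded Berezin's rescaled integrals in Feynman graphs. Xu also uses the factorization of block triangular determinants. Decomposition by reachability is classical in the enumeration of strongly connected digraphs; see [JKLP, §29] and [PD]. Lemma 1 is a form of the standard existence statement that [X1] quotes. For completeness we prove it in Section 4, by the method of [BBS] and [HKSX].

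## 3. The proof

### 3.1. Rescaling

Put $h=t^2$ and $z=tw$. We work in the ring $\mathcal R=\mathbb C[w,\bar w][[t]]$, with $t$ real. An element is *holomorphic* if it does not involve $\bar w$, and *antiholomorphic* if it does not involve $w$. We write $F(0)\in\mathbb C[[t]]$ for the value of $F$ at $w=\bar w=0$.

Let $\gamma$ be the measure with density $\pi^{-n}e^{-|w|^2}$ on $\mathbb C^n$, and integrate coefficientwise:

$$\langle F\rangle:=\int F\,d\gamma=(e^\Delta F)(0),\qquad\Delta=\sum_p\partial_{w^p}\partial_{\bar w^p}.\tag{4}$$

The equality holds because both sides send $w^\alpha\bar w^\beta$ to $\alpha!\,\delta_{\alpha\beta}$.

Adding $u+\bar u$ to $\Phi$, with $u$ holomorphic, does not change $I_h$, since multiplication by $e^{u/h}$ identifies the two Bergman spaces. Taking for $u$ a quadratic polynomial in the original chart, we may assume $\Phi=|z|^2+O(|z|^3)$.

Let $\hat f\in\mathcal R$ and $\varphi\in t\mathcal R$ be the Taylor series in $t$ of $f(tw)$ and $t^{-2}\Phi(tw)-|w|^2$. The density of $h^{-n}\mu_h$ with respect to $\gamma$ then has Taylor series

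$$\rho=e^{-\varphi}\det(1+\partial\bar\partial\varphi)\in1+t\mathcal R,$$

where $\partial\bar\partial\varphi$ denotes the matrix $(\varphi_{p\bar q})$.

**Lemma 1.** *There is a holomorphic $b\in1+t\mathcal R$ such that*

(a) *$\langle F\,\bar b\rho\rangle=F(0)$ for every holomorphic $F\in\mathcal R$;*

(b) *$I_hf(x)\sim\langle\hat f\,b\bar b\rho\rangle/b(0)$.*

The series $b$ is the expansion of $h^nK_h(tw,x)$. Thus (a) is the reproducing property and (b) is the definition of $I_h$, each expanded in $t$.

### 3.2. Wick's formula with a determinant

A graph on the vertices $0,1,\dots,m$, with root $0$, is a matrix $A=(a_{ij})$ of nonnegative integers, where $a_{ij}$ counts the edges $i\to j$. Give each vertex $i$ a variable $w_i\in\mathbb C^n$, and define the commuting operators

$$X_{ij}=\sum_p\partial_{w_i^p}\partial_{\bar w_j^p}.$$

Put $X^A=\prod X_{ij}^{a_{ij}}$ and $A!=\prod a_{ij}!$. The matrices $A_-$ and $X_-$ are obtained from $A$ and $(X_{ij})$ by deleting row and column $0$. Brackets $[\,\cdot\,]_w$ mean that all $w_i$ are set equal to $w$.

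Fix any $W\in t\mathcal R$. For a class $\mathcal C$ of graphs closed under isomorphism, define $Z_{\mathcal C}:\mathcal R\to\mathcal R$ by

$$Z_{\mathcal C}F(w)=\sum_{m\ge0}\frac1{m!}\sum_{\substack{A\in\mathcal C\\ \text{on }\{0,\dots,m\}}}\det(1-A_-)\Big[\frac{X^A}{A!}\,F(w_0)W(w_1)\cdots W(w_m)\Big]_w.\tag{5}$$

Modulo $t^N$ this sum is finite, because only $m<N$ contributes and $F,W$ become polynomials. This justifies all rearrangements below.

**Lemma 2.** *For every $F\in\mathcal R$,*
$$\langle F\,e^W\det(1-\partial\bar\partial W)\rangle=Z_{\rm all}F(0).$$

*Proof.* Let $e_r$ be the sum of the principal $r\times r$ minors of $\partial\bar\partial W$. Expanding determinants over permutations gives

$$\big[\det(X_{ij})_{i,j=1}^r\,W(w_1)\cdots W(w_r)\big]_w=\sum_{p_1,\dots,p_r}\det(W_{p_i\bar p_j})_{i,j=1}^r=r!\,e_r.$$

For any square matrix $Y$, the determinant $\det(1-Y)$ is the alternating sum of the principal minors of $Y$. Hence

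$$\sum_m\frac1{m!}\big[\det(1-X_-)\,W(w_1)\cdots W(w_m)\big]_w=\sum_{m\ge r\ge0}\frac{(-1)^re_r\,W^{m-r}}{(m-r)!}=e^W\det(1-\partial\bar\partial W).$$

Multiply by $F$ and apply (4). By the chain rule, $\Delta$ acts inside the brackets as $\sum_{i,j=0}^mX_{ij}$. It remains to note that

$$e^{\sum X_{ij}}\det(1-X_-)=\sum_A\det(1-A_-)\frac{X^A}{A!}.$$

This holds because the determinant has degree at most one in each entry, and $(c+dX)e^X=\sum_a(c+da)X^a/a!$. ∎

### 3.3. Two cuts

We use four classes of graphs:

- sc: the graph is strongly connected;
- out: every vertex can be reached from the root;
- sink: no edge starts at the root;
- source: no edge ends at the root.

**Lemma 3.** *Suppose that $Z_{\rm all}F(0)=F(0)$ whenever $F$ is holomorphic or antiholomorphic. Then $Z_{\rm all}F(0)=Z_{\rm sc}F(0)$ for every $F\in\mathcal R$.*

*Proof.* For a set $S\ni0$ of vertices of $A$, let $A|S$ be the subgraph on $S$. Let $A/S$ be obtained by deleting the edges within $S$ and merging $S$ into a single root.

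We first claim that if $\mathcal D\subset\mathrm{sink}$ or $\mathcal D\subset\mathrm{source}$, then $Z_{\mathcal D}Z_{\mathcal C}F$ is the sum (5) taken over all pairs $(A,S)$ with $A|S\in\mathcal C$ and $A/S\in\mathcal D$. We compare the three factors in (5).

- *Derivatives.* By the chain rule, a derivative at the root of the outer graph acts as the sum of the derivatives at the vertices $i\in S$ of the inner graph. So $X_{j0}^a/a!$ becomes $(\sum_{i\in S}X_{ji})^a/a!$. This is the sum of $\prod_{i\in S}X_{ji}^{a_{ji}}/a_{ji}!$ over all choices with $\sum_{i\in S}a_{ji}=a$. The same holds for $X_{0j}$.
- *Determinants.* All edges between $S$ and its complement point the same way. So $A_-$ is block triangular, and $\det(1-A_-)=\det(1-(A|S)_-)\det(1-(A/S)_-)$.
- *Labels.* There are $\binom ms$ sets $S$ with $s$ ordinary vertices, and $\frac1{m!}\binom ms=\frac1{s!}\cdot\frac1{(m-s)!}$.

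This proves the claim.

Every graph $A$ has exactly one $S$ with $A|S\in\mathrm{out}$ and $A/S\in\mathrm{sink}$, namely the set of vertices reachable from the root. Similarly, $A|S\in\mathrm{sc}$ and $A/S\in\mathrm{out}\cap\mathrm{source}$ hold exactly when $A\in\mathrm{out}$ and $S$ is the set of vertices from which the root is reachable. Therefore

$$Z_{\rm all}=Z_{\rm sink}\,Z_{\rm out},\qquad Z_{\rm out}=Z_{\rm out\cap source}\,Z_{\rm sc}.\tag{6}$$

For $G\in\mathcal R$, let $G^-$ be the sum of its terms free of $w$, and $G^+$ the sum of its terms free of $\bar w$. An edge starting at the root kills $G^-$. A graph with no such edge sees, at $0$, only purely antiholomorphic derivatives of $G$. So the hypothesis gives

$$Z_{\rm sink}G(0)=Z_{\rm all}G^-(0)=G(0).$$

By the first identity in (6),

$$Z_{\rm all}F(0)=Z_{\rm out}F(0)\quad\text{for every }F.\tag{7}$$

In the same way, and using (7) for $G^+$,

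$$Z_{\rm out\cap source}G(0)=Z_{\rm out}G^+(0)=Z_{\rm all}G^+(0)=G(0).$$

By the second identity in (6), $Z_{\rm out}F(0)=Z_{\rm sc}F(0)$. Together with (7), this proves the lemma. ∎

### 3.4. Proof of the theorem

Take

$$W=-\varphi+\log b+\log\bar b-\log b(0)\in t\mathcal R.$$

Since $b$ is holomorphic, $\partial\bar\partial W=-\partial\bar\partial\varphi$. Lemma 2 therefore reads

$$Z_{\rm all}F(0)=\langle F\,b\bar b\rho\rangle/b(0).$$

For holomorphic $F$ this equals $F(0)$, by Lemma 1(a) applied to $Fb$. Since $\rho$ and $b(0)=\langle b\bar b\rho\rangle$ are real, conjugation gives the same for antiholomorphic $F$. So Lemmas 1(b) and 3 give

$$I_hf(x)\sim Z_{\rm sc}\hat f(0).$$

In a strongly connected graph, every ordinary vertex has an incoming and an outgoing edge. Each factor $W$ is thus differentiated in both $w$ and $\bar w$, which removes the terms containing $b$. We may therefore replace $W$ by $-\varphi$.

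The second derivatives of $\varphi$ vanish at $0$, so only semistable graphs remain. A derivative of $\varphi$ of order $d\ge3$ at $0$ is $t^{d-2}$ times the same derivative of $\Phi$ at $x$. For $\hat f$ and $f$, in any order $d$, the factor is $t^d$. There are $2|E|$ derivatives in all, so a matrix $A$ representing a graph $\Gamma$ with $|V|=m$ contributes

$$\frac{(-1)^m\det(1-A_-)}{m!\,A!}\,t^{2|E|-2m}D_\Gamma(f)=\frac{\det(A_--1)}{m!\,A!}\,h^{|E|-|V|}D_\Gamma(f).$$

The symmetric group $S_m$ acts transitively on the matrices representing $\Gamma$, with stabilizers of order $|\mathrm{Aut}\,\Gamma|/A!$. So there are $m!\,A!/|\mathrm{Aut}\,\Gamma|$ such matrices. This proves (2), and (3) follows by (1).

Now let the coordinates be normal. A semistable vertex that is not stable carries a purely holomorphic or purely antiholomorphic derivative of some $g_{i\bar j}$, which vanishes at $x$. So only stable graphs contribute.

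For the tensor form, note that the Christoffel symbols $g^{i\bar l}\Phi_{jk\bar l}$ and their purely holomorphic derivatives vanish at $x$. Hence $\partial^\alpha f_2$ and, by conjugation, $\bar\partial^\beta f_1$ agree at $x$ with the corresponding covariant derivatives. Next, differentiate

$$R_{i\bar jk\bar l}=-\Phi_{i\bar jk\bar l}+g^{p\bar q}\Phi_{p\bar j\bar l}\Phi_{ik\bar q}$$

covariantly along a string of indices $\sigma$. This expresses $\Phi_{i\bar jk\bar l\sigma}$ as $-R_{i\bar jk\bar l;\sigma}$ plus universal contractions of lower-order derivatives of $g$. At $x$, each such derivative either vanishes or is again of the form $\Phi_{i\bar jk\bar l\sigma'}$, with $\sigma'$ shorter than $\sigma$. Repeated substitution gives the required expression. ∎

## 4. Existence of the expansion: proof of Lemma 1

We use Hörmander's estimate [H, Lemma 4.4.1] in the following form.

> Let $\Omega\subset\mathbb C^n$ be pseudoconvex, and let $\psi\in C^2(\Omega)$ be real, with complex Hessian at least the identity. Let $\Pi$ be the orthogonal projection of $L^2(\Omega,e^{-\psi})$ onto the holomorphic functions. Then $\|v-\Pi v\|^2\le2\|\bar\partial v\|^2$ for all $v\in C_c^\infty(\Omega)$.

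For small $h$ it applies, in the original chart, to $\psi=\Phi/h-\log\det g$, and hence to the measure $\mu_h$.

**(a)** The rotations $w\mapsto e^{i\theta}w$ show the following.

$(*)$ A polynomial in $w,\bar w$ of degree at most $d$ is $\gamma$-orthogonal to $w^\alpha$ for $|\alpha|>d$, both on $\mathbb C^n$ and on any ball centred at $0$.

So the orthogonal projection $P$ of $L^2(\gamma)$ onto the holomorphic functions maps polynomials to polynomials. Write $\rho=\sum t^j\rho_j$, and define $b=\sum t^jb_j$ by

$$b_0=1,\qquad b_j=-\sum_{i=1}^jP(\rho_ib_{j-i}).$$

Then $P(\rho b)=1$. For holomorphic $F$ we get $\langle F\bar b\rho\rangle=\langle F\,\overline{P(\rho b)}\rangle=\langle F\rangle=F(0)$.

**(b)** Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure $h^{-n}\mu_h$ on $\Omega$, and put $K=h^nK_h(\cdot,x)$. Then $(s,K)=s(x)$ for square-integrable holomorphic $s$, and $I_hf(x)=(fK,K)/(K,K)$. Fix $N\ge1$, and let a superscript $[N]$ denote truncation modulo $t^N$.

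Consider the ball $B=\{|w|<t^{-1/3}\}=\{|z|<t^{2/3}\}$. On it the measure is $r_t\,d\gamma$, where

$$r_t(w)=e^{|w|^2-\Phi(tw)/t^2}\det g(tw).$$

Since $t|w|^3\le1$ on $B$, the function $r_t$ lies between two positive constants there. By Taylor's theorem, $r_t-\rho^{[N]}$ and $f(tw)-\hat f^{[N]}$ are $O(t^N(1+|w|)^{3N})$ on $B$. Such errors, multiplied by any fixed polynomial, are $O(t^N)$ in $L^2(B,\gamma)$. Also, a fixed polynomial has $L^2(\gamma)$-norm $O(t^\infty)$ outside $\frac12B$.

Choose a smooth function $\chi$, compactly supported in the open unit ball and equal to $1$ on the ball of radius $\frac12$. Put

$$v=\chi(t^{1/3}w)\,b^{[N]}\in C_c^\infty(\Omega),\qquad q=(\rho b)^{[N]}.$$

Then $Pq=1$, the degree of $q$ is at most some $d$ independent of $t$, and $r_tv=q+O(t^N)$ in $L^2(B,\gamma)$.

Let $s$ be holomorphic with $\|s\|\le1$, and let $s_d$ be its Taylor polynomial of degree $d$ in $w$. Then $s$ is $O(1)$ in $L^2(B,\gamma)$, so the coefficients of $s_d$ are $O(1)$ by Cauchy's estimates. Using $(*)$ and then $Pq=1$, we have, with errors $O(t^N)$ uniform in $s$,

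$$(s,v)\approx\int_Bs\,\bar q\,d\gamma=\int_Bs_d\,\bar q\,d\gamma\approx\langle s_d\,\bar q\rangle=s(x)=(s,K).$$

Hence $\|\Pi v-K\|=O(t^N)$.

The form $\bar\partial v$ is supported in $B\setminus\frac12B$ and bounded by $Ct^{-1}|b^{[N]}|$, so its norm is $O(t^\infty)$. Hörmander's estimate now gives $\|v-K\|=O(t^N)$. Since $f$ is bounded and $\|v\|=O(1)$,

$$(fK,K)=(fv,v)+O(t^N)=\langle\hat f\,b\bar b\rho\rangle^{[N]}+O(t^N).$$

Divide by the same formula for $f=1$, in which $\langle b\bar b\rho\rangle=b(0)=1+O(t)$ by (a). As $N$ was arbitrary, (b) follows. ∎
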